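\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\inv}{^{-1}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\dom}{\mathop{\boldsymbol d}}
\newcommand{\ran}{\mathop{\boldsymbol r}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[Exchange property and stable rank of groupoid algebras]{Expansion, the exchange property and the stable rank of ample groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{ample groupoids, Steinberg algebras, exchange rings, stable rank, expanders}

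\begin{document}

\begin{abstract}
Let $\mathscr G$ be the groupoid of an action of a free group on a Cantor set. We show that if the action preserves a strongly ergodic probability measure without atoms, then the algebra of $\mathscr G$ with coefficients in a sheaf of division rings is never an exchange ring. Under a uniform expansion hypothesis, it also has infinite stable rank. As a consequence we obtain, over every field, a simple Steinberg algebra of a principal groupoid that has the same monoid of projective modules as a direct limit of matrix algebras, and yet has infinite stable rank and fails the exchange property.
\end{abstract}

\maketitle

\section{Introduction}

The algebra of an ample groupoid~\cite{Steinberg} is built out of idempotents, and one would like to read its ring theoretic structure from the dynamics. Gon\c{c}alves and Steinberg~\cite{GS} extended the construction by allowing coefficients in a sheaf of rings, and they showed that the resulting algebras are the skew inverse semigroup rings of spectral actions. Their purpose was to study these rings by groupoid methods, and the ideal theory has since been treated in this way in~\cite{CGS}. Here we consider two finer questions, namely, whether the algebra is an exchange ring and what its stable rank is.

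The familiar examples suggest that the exchange property can only be spoiled by isotropy. A Leavitt path algebra is an exchange ring precisely when its graph satisfies Condition~(K)~\cite{APS}. Every purely infinite simple ring is an exchange ring~\cite{Ara}, and so is the Gromov translation algebra of a tree~\cite{AOP}. The stable rank of an exchange ring $R$ is, in turn, determined by the monoid $V(R)$ of finitely generated projective modules, together with the class of $R$; it is one when $V(R)$ is cancellative~\cite{AGOP}. One might therefore expect the algebra of a free minimal action to be an exchange ring whose stable rank is governed by $V(R)$. Free groups are of particular interest here. Their actions on Boolean spaces yield all countable conical refinement monoids with an order unit as type monoids~\cite{Wehrung}, and it is a long-standing problem to realize such monoids by exchange rings or regular rings; see~\cite{AG, ABCPV}.

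Our goal is to show that both expectations are false, and that they fail for a reason coming from ergodic theory. We prove that expansion of an invariant measure obstructs the exchange property (Theorem~\ref{t:exchange}) and, when it is sufficiently uniform, finiteness of the stable rank (Theorem~\ref{t:stable}). No choice of a sheaf of division rings removes either obstruction. For an explicit dense free subgroup of $\SL_2(\mathbb Z_p)$, acting by translations, we obtain a simple Steinberg algebra $R$ with $V(R)\cong \mathbb N[1/p]$ that is not an exchange ring and has infinite stable rank (Theorem~\ref{t:main}). We do not settle the realization problem. What our results say about it is that the exchange property cannot in general be gained by keeping the groupoid and passing to a sheaf of division rings.

Actions of free groups with pathological type monoids are known~\cite{Wehrung, BP}, and simple finite $C^*$-algebras of large stable rank were constructed by Villadsen~\cite{Villadsen} from spaces of large dimension. In our example the space is zero-dimensional and the monoid is cancellative and totally ordered, so a different kind of obstruction is needed. We take it from the topology of $3$-manifolds. Lackenby~\cite{Lackenby} bounds Heegaard genus from below by noting that a sweepout of an expanding manifold must have a large slice, and Hass, Thompson and Thurston~\cite{HTT} use families with two parameters to show that two Heegaard splittings may need many stabilizations to become equivalent. We carry out these arguments for modules. The part of the genus is played by a linear version of the Euler characteristic of a graph. We use its submodularity in the manner of Hrushovski's predimensions~\cite{Hrushovski}, and we estimate it by a leading term argument akin to Cohn's weak algorithm~\cite{Cohn}.

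The paper is organized as follows. In Section~\ref{s:prelim} we fix notation and recall what we need about sheaves, exchange rings and the stable rank. In Section~\ref{s:width} we define the width of a submodule over the diagonal subring. Section~\ref{s:tree} constructs modules in which the width dominates the measure of the boundary of a subset of the unit space, and Section~\ref{s:sweep} shows that a module with few generators can be exhausted, in small steps, by submodules of small width. These two facts are played against each other in Section~\ref{s:exchange}, for the exchange property, and in Section~\ref{s:stable}, for the stable rank. We finish in Section~\ref{s:example} with the examples.

\section{Groupoid algebras, exchange rings and dimension}\label{s:prelim}
In this section we set up the notation that is kept for the rest of the paper. Rings are unital and modules are left modules.

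\subsection{Sheaves of division rings}
Let $F$ be a free group with a countable basis $\Sigma$. The elements of $\Sigma^{\pm}=\Sigma\cup\Sigma\inv$ are called \emph{letters}. Let $F$ act by homeomorphisms on a compact Hausdorff totally disconnected space $X$ and let $\mathscr G=F\ltimes X$ be the associated ample groupoid. Let $\mathcal O$ be a $\mathscr G$-sheaf of rings, in the sense of~\cite{GS}, all of whose stalks $\mathcal O_x$ are division rings. Put
\[A=\Gamma_c(X,\mathcal O),\qquad R=\Gamma_c(\mathscr G,\mathcal O).\]
By~\cite[Theorem~7.1]{GS}, $R$ is the skew group ring $A\rtimes F$. Thus $R=\bigoplus_{g\in F}Ag$ and $ga=g(a)g$ for $a\in A$. If $K\subseteq X$ is clopen, then its characteristic function $\chi_K$ is a central idempotent of $A$ and $g(\chi_K)=\chi_{gK}$. For the constant sheaf with stalk a field $k$, the ring $R$ is the Steinberg algebra $A_k(\mathscr G)$.

\subsection{Dimension}
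Fix an $F$-invariant Radon probability measure $\mu$ on $X$ without atoms. For each $\eps>0$, compactness gives a finite partition of $X$ into clopen sets of measure less than $\eps$.

The \emph{stalk} of an $A$-module $N$ at $x\in X$ is the $\mathcal O_x$-vector space $N_x=\varinjlim_{x\in K}\chi_KN$, and we put $\supp N=\{x\mid N_x\neq 0\}$. Taking stalks is exact, and so it commutes with sums and finite intersections of submodules. Suppose that $N$ is finitely generated. Elements that span $N_x$ also span all nearby stalks, and hence $x\mapsto \dim_{\mathcal O_x}N_x$ is bounded and upper semicontinuous. Taking differences, we see that this function is bounded and Borel for every subquotient $N$ of a finitely generated module. For such $N$ we define
\[\dim N=\int_X\dim_{\mathcal O_x}N_x\,d\mu(x).\]
This dimension is additive on short exact sequences and $\dim A=1$.

An additive map $\theta$ of $A$-modules is \emph{$g$-semilinear}, for $g\in F$, if $\theta(an)=g(a)\theta(n)$. A $g$-semilinear bijection carries the stalk at $x$ onto the stalk at $gx$. It therefore translates supports by $g$ and, as $\mu$ is invariant, preserves dimension. This applies, in particular, to multiplication by $g$ on an $R$-module.

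\subsection{Exchange rings and the stable rank}
A ring $S$ is an \emph{exchange ring} if, for each $a\in S$, there is an idempotent $e\in Sa$ with $1-e\in S(1-a)$. We shall use the following result of Nicholson~\cite[Proposition~1.11]{Nicholson}: if an exchange ring is a sum of left ideals $L_1,\ldots,L_n$, then there are orthogonal idempotents $e_i\in L_i$ with $e_1+\cdots+e_n=1$.

A tuple $(a_1,\ldots,a_m)$ in $S$ is \emph{unimodular} if $Sa_1+\cdots+Sa_m=S$. The \emph{stable rank} of $S$ is the least $r\geq 1$ such that, for each unimodular $(a_1,\ldots,a_{r+1})$, there are $b_i\in S$ making $(a_1+b_1a_{r+1},\ldots,a_r+b_ra_{r+1})$ unimodular. It is infinite if there is no such $r$. Once this condition holds for $r$, it holds for all larger integers~\cite{Vaserstein}. The next lemma is a form of the matrix version of the condition, also due to Vaserstein. We include the short proof.

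\begin{Lemma}\label{l:lift}
Let $S$ have stable rank $r<\infty$ and let $m\geq n+r-1$, with $n\geq 1$. If $\pi\colon S^n\to M$ and $\pi'\colon S^m\to M$ are surjective homomorphisms, then there is a surjective homomorphism $\psi\colon S^m\to S^n$ with $\pi\psi=\pi'$.
\end{Lemma}
\begin{proof}
Lift the images under $\pi'$ of the standard basis to $v_1,\ldots,v_m\in S^n$ and put $K=\ker\pi$, so that $\sum_i Sv_i+K=S^n$. We show, by induction on $n$, that in this situation one can add elements of $K$ to the $v_i$ so that they generate $S^n$. There is $u\in K$ such that the last coordinates of $v_1,\ldots,v_m,u$ form a unimodular tuple. After adding multiples of $u$ to the $v_i$, we may assume that the last coordinates of $v_1,\ldots,v_m$ do so already. This settles the case $n=1$.

If $n>1$, then $m\geq r+1$. Adding a multiple of one $v_i$ to another does not affect our claim. By such operations we can make the last coordinates of $v_1,\ldots,v_{m-1}$ unimodular, and then make the last coordinate of $v_m$ equal to $1$. Now $S^n/Sv_m\cong S^{n-1}$, and the inductive hypothesis applies to the images of $v_1,\ldots,v_{m-1}$ and $K$ in this quotient.
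\end{proof}

\section{The width of a submodule}\label{s:width}
In this section we introduce our main invariant. Let $M$ be an $R$-module. By a \emph{bounded submodule} of $M$ we mean an $A$-submodule that lies in a finitely generated $A$-submodule of $M$. Bounded submodules are closed under finite sums, intersections, translation by $F$ and taking images under homomorphisms.

\begin{Def}[Width]
The \emph{width} of a bounded submodule $U$ of $M$ is
\[\omega(U)=\dim U-\sum_{s\in\Sigma}\dim(U\cap sU)\in[-\infty,\infty).\]
\end{Def}

The reader may think of $U$ as the vertex set of a subgraph of a Schreier graph of $F$, and of $U\cap sU$ as its set of edges labeled by $s$.

\begin{Prop}\label{p:width}
Let $U$ and $V$ be bounded submodules of an $R$-module $M$.
\begin{enumerate}
\item $\omega(U\cap V)+\omega(U+V)\leq \omega(U)+\omega(V)$.
\item If $V\subseteq U$ and $t$ is a letter, then $\omega(U+tV)\leq\omega(U)$.
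\item If $\pi\colon M\to M'$ is a homomorphism of $R$-modules with kernel $K$, then $\omega(U\cap K)+\omega(\pi U)\leq\omega(U)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $U_t=U\cap tU$ for a letter $t$. We have $(U\cap V)_s=U_s\cap V_s$ and $(U+V)_s\supseteq U_s+V_s$. Hence
\[\dim(U\cap V)_s+\dim(U+V)_s\geq\dim U_s+\dim V_s.\]
Since $\dim(U\cap V)+\dim(U+V)=\dim U+\dim V$, the first item follows.

For the second item, put $W=U+tV$. Then $W_t\supseteq U_t+tV$. As $tV\subseteq tU$, we have $tV\cap U_t=tV\cap U$, and so
\[(U_t+tV)/U_t\cong tV/(tV\cap U)\cong W/U.\]
Thus $\dim W_t-\dim U_t\geq\dim W-\dim U$. Note that $U_t=tU_{t\inv}$, so that $U_t$ and $U_{t\inv}$ have the same dimension, and likewise for $W$. Therefore, in passing from $U$ to $W$, one term of the sum over $\Sigma$ grows by at least $\dim W-\dim U$, while none of the others decreases.

For the third item, $\dim U=\dim(U\cap K)+\dim\pi U$, and $\pi$ maps $U_s$ into $(\pi U)_s$ with kernel $(U\cap K)_s$. Hence $\dim U_s\leq\dim(U\cap K)_s+\dim(\pi U)_s$, as required.
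\end{proof}

\section{Modules built along the Cayley tree}\label{s:tree}
We now construct modules in which the width can be bounded from below. This is where the freeness of $F$ is used.

\subsection{The core of a module}
Let $C$ be a finitely generated free $A$-module. Suppose that we are given, for each letter $t$, a decomposition $C=C_t\oplus N_t$ and a $t$-semilinear bijection $\theta_t\colon C_t\to C_{t\inv}$, such that $\theta_{t\inv}=\theta_t\inv$. Put $N_1=C$ and, for a reduced word $w$ with last letter $t$, put $N_w=N_t$. Consider the $A$-submodule
\[M=\bigoplus_{w\in F}w\otimes N_w\]
of $R\otimes_AC$, and identify $1\otimes C$ with $C$. We let a letter $t$ act on $M$ by
\begin{align*}
t(c+n)&=\theta_t(c)+t\otimes n && \text{for}\ c\in C_t,\ n\in N_t,\\
t(w\otimes n)&=tw\otimes n && \text{for}\ w\neq 1,\ n\in N_w.
\end{align*}
The second formula makes sense because either $tw=1$, or $tw$ has the same last letter as $w$. The letter $t$ acts $t$-semilinearly, and one checks on each summand that $t$ and $t\inv$ act by inverse maps. Thus $M$ is an $R$-module generated by $C$. We call $C$ the \emph{core} of $M$. Note that if $c\in C$, then $tc\in C$ if and only if $c\in C_t$. The free module $R^m$, with core $A^m$, is the case in which every $C_t$ is zero.

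\begin{Prop}\label{p:core}
Let $M$ be as above and let $U$ be a bounded submodule of $M$. Then $\omega(U\cap C)\leq\omega(U)$.
\end{Prop}
\begin{proof}
Let $M^r$ be the sum of the $w\otimes N_w$ with $w$ of length at most $r$, so that $M^0=C$. Each bounded submodule lies in some $M^r$. Hence it suffices to show that if $U\subseteq M^r$ with $r\geq 1$, and $U'=U\cap M^{r-1}$, then $\omega(U')\leq\omega(U)$.

We have $M^r/M^{r-1}=\bigoplus_{t\in\Sigma^{\pm}}H_t$, where $H_t$ collects the words of length $r$ that begin with $t$. Let $\overline U\cong U/U'$ be the image of $U$ in this quotient. Observe that if both $u$ and $tu$ belong to $M^r$, then the image of $u$ lies in $H_{t\inv}$. Indeed, $t$ sends the summands indexed by words of length $r$ not beginning with $t\inv$ injectively to distinct summands of length $r+1$, and it sends the remaining summands of $M^r$ into $M^r$.

For $s\in\Sigma$, consider the chain
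\[U'\cap sU'\subseteq U'\cap sU\subseteq U\cap sU.\]
By our observation, the upper quotient embeds in $\overline U\cap H_s$. Multiplication by $s\inv$ takes the lower quotient to $(s\inv U'\cap U)/(s\inv U'\cap U')$, which embeds in $\overline U\cap H_{s\inv}$. Since the sum of the $H_t$ is direct, we obtain
\begin{align*}
\sum_{s\in\Sigma}\dim(U\cap sU)&\leq\sum_{s\in\Sigma}\dim(U'\cap sU')+\sum_{t\in\Sigma^{\pm}}\dim(\overline U\cap H_t)\\
&\leq\sum_{s\in\Sigma}\dim(U'\cap sU')+\dim U-\dim U'.
\end{align*}
This is the desired inequality.
\end{proof}

\begin{Cor}\label{c:free}
Let $U$ be a bounded submodule of $R^m$. Then
\[\omega(U)\geq\dim(U\cap A^m)\geq 0.\]
Moreover, $\omega(\pi U)\leq\omega(U)$ for every homomorphism of $R$-modules $\pi\colon R^m\to M'$.
\end{Cor}
\begin{proof}
Since $A^m\cap sA^m=0$ for all $s\in\Sigma$, the width of a submodule of $A^m$ is its dimension. So the first statement is a special case of Proposition~\ref{p:core}. The second follows from Proposition~\ref{p:width}(3), because $\omega(U\cap\ker\pi)\geq 0$.
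\end{proof}

\subsection{The module of a graph}
Let $Q$ be a finite directed graph whose edges are distinct elements of $\Sigma$. We write $Q^0$ for the vertex set, $Q^1\subseteq\Sigma$ for the edge set, and $\dom(s)$, $\ran(s)$ for the initial and terminal vertices of an edge $s$. Assume that each vertex is the terminal vertex of some edge. Fix also a matrix $T\in\mathrm{GL}_d(\mathbb Z)$, with $d\geq 1$, and put $E=A\otimes_{\mathbb Z}\mathbb Z^d$. Then $T$ acts $A$-linearly on $E$ through the second factor, and each $g\in F$ acts $g$-semilinearly through the first; we write the latter action as $e\mapsto g(e)$.

Let $C$ be the direct sum of one copy of $E$ for each edge, with inclusions $\eta_s\colon E\to C$. For $v\in Q^0$, define
\[\iota_v\colon E\to C,\qquad \iota_v(e)=\sum_{\ran(s)=v}\eta_s(T\inv e).\]
Each $\iota_v$ is a split monomorphism, and the images of the $\iota_v$ are independent because they involve disjoint sets of coordinates. For $s\in Q^1$, put
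\[C_s=\iota_{\dom(s)}(E),\qquad C_{s\inv}=\eta_s(E),\qquad \theta_s(\iota_{\dom(s)}(e))=\eta_s(s(e)).\]
Put $C_t=0$ for all other letters, and choose any complements $N_t$. We denote the resulting $R$-module by $M(Q,T)$. If $e\in\mathbb Z^d$, viewed in $E$, then $s\iota_{\dom(s)}(e)=\eta_s(e)$. Hence $M(Q,T)$ is generated by the elements $\iota_v(e)$ with $v\in Q^0$ and $e\in\mathbb Z^d$, and these satisfy
\begin{equation}\label{eq:relation}
\sum_{\ran(s)=v}s\,\iota_{\dom(s)}(e)=\iota_v(Te).
\end{equation}

To a bounded submodule $U$ of $M(Q,T)$ and a vertex $v$ we attach the Borel set
\[Z_v(U)=\supp\iota_v\inv(U)\subseteq X.\]
Thus $Z_v(0)=\emptyset$, and $Z_v(U)=X$ if $U\supseteq\iota_v(E)$. Moreover, for $U\subseteq U'$, we have
\begin{equation}\label{eq:steps}
Z_v(U)\subseteq Z_v(U')\subseteq Z_v(U)\cup\supp(U'/U).
\end{equation}
The next proposition is the link between algebra and dynamics.

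\begin{Prop}\label{p:boundary}
Let $U$ be a bounded submodule of $M(Q,T)$ and write $Z_v=Z_v(U)$. Then
\[\omega(U)\geq\sum_{v\in Q^0}\mu\Big(Z_v\setminus\bigcap_{\ran(s)=v}sZ_{\dom(s)}\Big).\]
\end{Prop}
\begin{proof}
The sets $Z_v$ depend only on $U\cap C$, and so by Proposition~\ref{p:core} we may assume that $U\subseteq C$. Put $S_v=\iota_v\inv(U)$. If $s\in\Sigma\setminus Q^1$, then $U\cap sU=0$. If $s\in Q^1$, then
\[U\cap sU\subseteq\theta_s(U\cap C_s)=\eta_s(s(S_{\dom(s)})).\]
Hence $U\cap sU$ lies in the $s$-th coordinate of $C$ and is supported in $sZ_{\dom(s)}$. In particular, the sum $B=\sum_s(U\cap sU)$ is direct and $\omega(U)=\dim U/B$.

Fix $x\in X$. Let $P$ be the set of vertices $v$ such that $x\in Z_v$ and $x\notin sZ_{\dom(s)}$ for some edge $s$ with $\ran(s)=v$. We claim that the map
\[\bigoplus_{v\in P}(S_v)_x\to(U/B)_x\]
induced by the $\iota_v$ is injective. Indeed, suppose that $\sum_{v\in P}\iota_v(e_v)\in B_x$. Given $v\in P$, choose an edge $s$ as in the definition of $P$. All elements of $B_x$ have zero $s$-th coordinate, whereas the $s$-th coordinate of our sum is $T\inv e_v$. Thus $e_v=0$, proving the claim.

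Since $(S_v)_x\neq 0$ for $v\in P$, the stalk $(U/B)_x$ has dimension at least $|P|$. Integrating over $x$ completes the proof.
\end{proof}

\section{Sweepouts}\label{s:sweep}
In this section we produce submodules of small width from generating sets.

\begin{Def}[Sweepout]
Let $M$ be an $R$-module, let $P$ be a finitely generated $A$-submodule with $RP=M$, and let $\eps>0$. An \emph{$\eps$-sweepout} of $(M,P)$ is a chain $0=U_0\subseteq U_1\subseteq\cdots\subseteq U_N$ of bounded submodules, with $P\subseteq U_N$, such that:
\begin{itemize}
\item[(W1)] $\mu(\supp(U_{i+1}/U_i))<\eps$ for $0\leq i<N$;
\item[(W2)] each $U_i$ either is contained in $P$ or contains $P$;
\item[(W3)] $\omega(U_i)\leq\dim P$ for all $i$.
\end{itemize}
\end{Def}

Notice that (W1) is preserved when we intersect a chain with a fixed $A$-submodule, or take its image under a homomorphism.

\begin{Prop}\label{p:sweep}
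For each $\eps>0$ and each bounded submodule $V$ of $M$, there is an $\eps$-sweepout of $(M,P)$ whose last term contains $V$.
\end{Prop}
\begin{proof}
Partition $X$ into clopen sets $K_1,\ldots,K_q$ of measure less than $\eps$. We can pass from a submodule $U$ to $U+Au$ by adding the submodules $A\chi_{K_l}u$ one at a time, and these steps satisfy (W1). Begin by adjoining in this way generators $u_1,\ldots,u_m$ of $P$. The terms obtained lie in $P$, and so their width is at most $\dim P$.

The submodule $V$ lies in the $A$-span of finitely many elements $wu_j$ with $w\in F$. Working by induction on the length of $w$, we can reach all of these by adjoining elements $tu$, where $t$ is a letter and $u$ is already present. Each step then adds to the current term $U$ a submodule
\[A\chi_{K_l}tu=t(A\chi_{t\inv K_l}u),\]
with $A\chi_{t\inv K_l}u\subseteq U$. By Proposition~\ref{p:width}(2), this does not increase the width.
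\end{proof}

Sweepouts of free modules have a further property, which allows us to combine several of them.

\begin{Prop}\label{p:tight}
Let $U$ be a term of an $\eps$-sweepout of $(R^m,A^m)$. Then $\omega(U\cap V)\leq\omega(V)$ for every bounded submodule $V$ of $R^m$.
\end{Prop}
\begin{proof}
We have $\omega(U)\leq\dim(U\cap A^m)$. Indeed, this is clear if $U\subseteq A^m$, and it is (W3) if $U\supseteq A^m$. By Corollary~\ref{c:free}, all widths in $R^m$ are finite and
\[\omega(U+V)\geq\dim((U+V)\cap A^m)\geq\dim(U\cap A^m)\geq\omega(U).\]
The result now follows from Proposition~\ref{p:width}(1).
\end{proof}

\section{The exchange property}\label{s:exchange}
The measure $\mu$ is \emph{strongly ergodic} if $\mu(Z_n)(1-\mu(Z_n))\to 0$ whenever $(Z_n)$ is a sequence of Borel sets such that $\mu(Z_n\setminus gZ_n)\to 0$ for all $g\in F$. In this section we assume that $\mu$ is strongly ergodic. Then there are a finite set $\Sigma_0\subseteq\Sigma$ and a constant $h>0$ such that
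\begin{equation}\label{eq:strong}
\mu\Big(Z\setminus\bigcap_{s\in\Sigma_0}sZ\Big)\geq h\qquad\text{whenever}\quad\tfrac13\leq\mu(Z)\leq\tfrac23.
\end{equation}
Otherwise, exhausting $\Sigma$ by finite sets would produce a sequence contradicting the definition. We shall see that the exchange property fails at polynomials in the element
\[y=\sum_{s\in\Sigma_0}s\in R.\]

Let $f\in\mathbb Z[z]$ be a non-constant monic polynomial with $f(0)=1$. Multiplication by $z$ is an automorphism $T$ of the free abelian group $\mathbb Z[z]/(f)$. Let $Q$ be the graph with one vertex and edge set $\Sigma_0$, and put $M_f=M(Q,T)$. We drop the vertex from the notation, writing $\iota$ and $Z(U)$. Put $\xi_f=\iota(1)$. By \eqref{eq:relation}, we have $q(y)\xi_f=\iota(q)$ for all $q\in\mathbb Z[z]$. Therefore,
\[M_f=R\xi_f\qquad\text{and}\qquad f(y)\xi_f=0.\]

\begin{Prop}\label{p:middle}
Let $0=U_0\subseteq\cdots\subseteq U_N$ be a chain of bounded submodules of $M_f$ satisfying \textup{(W1)} with $\eps=1/3$, and suppose that $U_N$ contains the core. Then $\omega(U_i)\geq h$ for some $i$.
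\end{Prop}
\begin{proof}
By \eqref{eq:steps}, the numbers $\mu(Z(U_i))$ increase from $0$ to $1$ in steps of size less than $1/3$. So one of them lies in $[1/3,2/3]$, and we can apply Proposition~\ref{p:boundary} and \eqref{eq:strong}.
\end{proof}

\begin{Cor}\label{c:generators}
If a finitely generated $A$-submodule $P$ generates $R/Rf(y)$ as an $R$-module, then $\dim P\geq h$.
\end{Cor}
\begin{proof}
The image $P'$ of $P$ generates the quotient $M_f$ of $R/Rf(y)$. By Proposition~\ref{p:sweep}, there is a $1/3$-sweepout of $(M_f,P')$ whose last term contains the core. Thus $h\leq\dim P'\leq\dim P$ by Proposition~\ref{p:middle} and (W3).
\end{proof}

The point is that $h$ does not depend on $f$. In an exchange ring, many of the modules $M_f$ would have to share the single generator of $R$ among them.

\begin{Thm}\label{t:exchange}
Let a countable free group $F$ act on a compact Hausdorff totally disconnected space $X$, preserving a strongly ergodic Radon probability measure without atoms. Let $\mathscr G=F\ltimes X$ and let $\mathcal O$ be any $\mathscr G$-sheaf of division rings. Then $\Gamma_c(\mathscr G,\mathcal O)$ is not an exchange ring.
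\end{Thm}
\begin{proof}
Choose an integer $n>1/h$. Define $f_1=1+z$ and $f_{i+1}=1+zf_1\cdots f_i$. These polynomials are monic, have constant term $1$ and are pairwise comaximal in $\mathbb Z[z]$. Hence the polynomials $q_i=f_1\cdots f_n/f_i$, for $1\leq i\leq n$, generate the unit ideal, and so $R=\sum_iRq_i(y)$. Suppose that $R$ is an exchange ring. Then there are orthogonal idempotents $e_i\in Rq_i(y)$ with sum $1$.

Define $\pi_i\colon R\to M_{f_i}$ by $\pi_i(r)=r\xi_{f_i}$. If $j\neq i$, then $f_i$ divides $q_j$ and so $e_j\xi_{f_i}=0$. Thus $e_i\xi_{f_i}=\xi_{f_i}$, and $\pi_i$ maps $Re_i$ onto $M_{f_i}$. We may therefore choose a finitely generated $A$-submodule of $Re_i$ that maps onto the core of $M_{f_i}$. Let $U_0\subseteq\cdots\subseteq U_N$ be a $1/3$-sweepout of $(R,A)$ whose last term contains these $n$ submodules.

For each $i$, Proposition~\ref{p:middle} applies to the chain $\pi_i(U_j\cap Re_i)$, with $0\leq j\leq N$. Together with Corollary~\ref{c:free}, it provides an index $j(i)$ such that $V_i=U_{j(i)}\cap Re_i$ satisfies
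\[\omega(V_i)\geq\omega(\pi_iV_i)\geq h.\]

Next let $W_i$ be the image of $U_N\cap(Re_1\oplus\cdots\oplus Re_i)$ under the projection to $Re_i$. Repeated use of Proposition~\ref{p:width}(3) gives
\[\sum_{i=1}^n\omega(W_i)\leq\omega(U_N)\leq 1.\]
Since $V_i\subseteq W_i\subseteq Re_i$, we have $V_i=U_{j(i)}\cap W_i$. Hence $\omega(V_i)\leq\omega(W_i)$ by Proposition~\ref{p:tight}. We conclude that $nh\leq 1$, contrary to the choice of $n$.
\end{proof}

\section{The stable rank}\label{s:stable}
Our next aim is to find a module with two generating $n$-tuples that violate Lemma~\ref{l:lift} unless $m$ exceeds $n$ by a fixed proportion. For this we need many independent sources of expansion. For $0<c\leq 1$, put
\[\varphi_c(z)=z-c\min(z,1-z).\]
This function is non-decreasing and $2$-Lipschitz on $[0,1]$, and $\varphi_c(z)\leq z$.

\begin{Def}[Uniform expansion]
A finite set $\Lambda\subseteq\Sigma$ is \emph{$c$-expanding} if
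\[\mu\Big(\bigcap_{s\in\Lambda}sZ\Big)\leq\varphi_c(\mu(Z))\]
for all Borel sets $Z\subseteq X$. The basis $\Sigma$ is \emph{uniformly expanding} for $\mu$ if, for some $0<c\leq 1$, it contains infinitely many pairwise disjoint $c$-expanding sets.
\end{Def}

We begin with a numerical lemma.

\begin{Lemma}\label{l:cost}
Let $0<c\leq 1$, and put $\tau=\frac12+\frac c8$ and $\eps=\frac c{80}$. Let $\ell$ be an integer with $c\eps(\ell-1)\geq 1$. If $z_0,\ldots,z_\ell\in[0,1]$, and both $z_0$ and $z_\ell$ are within $2\eps$ of $\tau$, then
\[\sum_{k=1}^{\ell}\max\{0,z_k-\varphi_c(z_{k-1})\}\geq\tau-5\eps=\frac12+\frac c{16}.\]
\end{Lemma}
\begin{proof}
If $z_j\leq\eps$ for some $0<j<\ell$, then the terms with $k>j$ add up to at least $z_\ell-z_j\geq\tau-3\eps$.

Suppose next that $z_j\geq 1-\eps$ for some $0<j<\ell$. Then the terms with $k\leq j$ add up to at least $z_j-\varphi_c(z_0)\geq 1-\varphi_c(\tau)-5\eps$. This suffices, since
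\[1-\varphi_c(\tau)=(1+c)(1-\tau)=\frac12+\frac{3c-c^2}8\geq\tau.\]

In the remaining case, $\varphi_c(z_j)\leq z_j-c\eps$ for all $0<j<\ell$. The whole sum is then at least $z_\ell-z_0+c\eps(\ell-1)\geq 1-4\eps$.
\end{proof}

\begin{Thm}\label{t:stable}
Let a countable free group $F$ act on a compact Hausdorff totally disconnected space $X$, preserving a Radon probability measure without atoms for which some basis of $F$ is uniformly expanding. Let $\mathscr G=F\ltimes X$ and let $\mathcal O$ be any $\mathscr G$-sheaf of division rings. Then $\Gamma_c(\mathscr G,\mathcal O)$ has infinite stable rank.
\end{Thm}
\begin{proof}
Let $\Sigma$ be such a basis, with constant $c$, and let $\tau,\eps,\ell$ be as in Lemma~\ref{l:cost}. Suppose that $R$ has finite stable rank $r$. Choose $n$ so large that $m=n+r-1$ satisfies $m<(1+c/8)n$.

First we construct the module. Let $Q$ have vertex set $\mathbb Z/2\ell\mathbb Z\times\{1,\ldots,n\}$, and call $\{k\}\times\{1,\ldots,n\}$ its $k$-th \emph{layer}. For each vertex $u$, and each vertex $v$ in the next layer, let the edges from $u$ to $v$ be the elements of a $c$-expanding set. We choose these sets to be pairwise disjoint, and there are no other edges. Put $M=M(Q,T)$, with $d=1$ and $T=1$, and write $\xi_v=\iota_v(1)$. By \eqref{eq:relation}, each $\xi_v$ is an $R$-linear combination of the $\xi_u$ from the preceding layer. Since the layers are arranged in a cycle, the $\xi_v$ from any one layer generate $M$.

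For a bounded submodule $U$ of $M$, let $z_k(U)$ be the average of $\mu(Z_v(U))$ over the vertices $v$ of the $k$-th layer. Some vertex $u$ of layer $k-1$ satisfies $\mu(Z_u(U))\leq z_{k-1}(U)$. Considering only the edges that leave $u$, we find that
\[\mu\Big(\bigcap_{\ran(s)=v}sZ_{\dom(s)}(U)\Big)\leq\varphi_c(z_{k-1}(U))\]
for each $v$ in layer $k$. So Proposition~\ref{p:boundary} yields
\[\omega(U)\geq n\sum_{k\in\mathbb Z/2\ell\mathbb Z}\max\{0,z_k(U)-\varphi_c(z_{k-1}(U))\}.\]
Applying Lemma~\ref{l:cost} to both halves of the cycle, we obtain
\begin{equation}\label{eq:peak}
\omega(U)\geq(1+c/8)n>m\quad\text{if}\quad|z_0(U)-\tau|\leq 2\eps\ \text{and}\ |z_\ell(U)-\tau|\leq 2\eps.
\end{equation}

Next we build a family of submodules depending on two parameters. Let $\pi\colon R^n\to M$ send the standard basis to the $\xi_v$ of layer $0$. Let $\pi'\colon R^m\to M$ send the first $n$ basis vectors to the $\xi_v$ of layer $\ell$ and the others to zero. Both maps are onto, and so Lemma~\ref{l:lift} gives a surjection $\psi\colon R^m\to R^n$ with $\pi\psi=\pi'$. By Proposition~\ref{p:sweep}, there are $\eps$-sweepouts $U_0\subseteq\cdots\subseteq U_I$ of $(R^n,A^n)$ and $V_0\subseteq\cdots\subseteq V_J$ of $(R^m,A^m)$ such that
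\[\psi(A^m)\subseteq U_I\qquad\text{and}\qquad A^n\subseteq\psi(V_J).\]
Put $W_{ij}=\pi(U_i\cap\psi V_j)$. By Corollary~\ref{c:free} and Proposition~\ref{p:tight},
\begin{equation}\label{eq:low}
\omega(W_{ij})\leq\omega(U_i\cap\psi V_j)\leq\omega(\psi V_j)\leq\omega(V_j)\leq m.
\end{equation}

Define $\alpha(i,j)=z_0(W_{ij})$ and $\beta(i,j)=z_\ell(W_{ij})$. Both functions are non-decreasing in each variable and vanish when $i=0$ or $j=0$. By (W1) and \eqref{eq:steps}, each changes by less than $\eps$ when one variable changes by $1$. We claim that:
\begin{itemize}
\item[(B1)] for each $i$, either $\beta(i,J)=0$ or $\alpha(i,J)=1$;
\item[(B2)] for each $j$, either $\alpha(I,j)=0$ or $\beta(I,j)=1$.
\end{itemize}
Indeed, if $U_i\subseteq A^n$, then $W_{iJ}$ lies in the $A$-span of the $\xi_v$ of layer $0$, and so $\beta(i,J)=0$ by the independence of the submodules $A\xi_v$. Otherwise $U_i\cap\psi V_J\supseteq A^n$ by (W2), and then $\alpha(i,J)=1$. This proves (B1), and also that $\alpha(I,J)=1$. Similarly, if $V_j\subseteq A^m$, then $W_{Ij}\subseteq\pi'(A^m)$ and $\alpha(I,j)=0$. Otherwise $W_{Ij}\supseteq\pi'(A^m)$ and $\beta(I,j)=1$. This proves (B2).

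Finally, we follow the level $\tau$ of the function $\gamma=\max(\alpha,\beta)$ across the grid. Start at $(0,J)$. When $\gamma<\tau$, increase $i$ by $1$, or stop if $i=I$. When $\gamma\geq\tau$, decrease $j$ by $1$; this is possible since $\gamma$ vanishes for $j=0$. The walk stops after finitely many steps. Because $\gamma(I,J)=1$, it reaches a point with $\gamma\geq\tau$, and the first such point has $j=J$. From this point on we have $|\gamma-\tau|<\eps$, and so $\gamma$ lies strictly between $0$ and $1$. Hence $\alpha>\beta=0$ at that first point, by (B1), while $\beta>\alpha=0$ at the last point, by (B2).

At each step $\alpha$ and $\beta$ move in the same direction, and so $\alpha-\beta$ changes by less than $\eps$. Therefore, the walk passes through a point $(i,j)$ with $|\gamma-\tau|<\eps$ and $|\alpha-\beta|<\eps$. There $\alpha$ and $\beta$ are both within $2\eps$ of $\tau$. Thus $\omega(W_{ij})>m$ by \eqref{eq:peak}, which contradicts \eqref{eq:low}. This completes the proof.
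\end{proof}

\section{Simple Steinberg algebras of profinite actions}\label{s:example}
It remains to show that our hypotheses can be met by a groupoid whose algebra is simple and has very few projective modules. Fix an odd prime $p$, let $X=\SL_2(\mathbb Z_p)$ and let $\mu$ be its Haar measure. Then $X$ is a Cantor set, and every dense subgroup acts freely and minimally on it by left translation, preserving $\mu$. Put $G_n=\SL_2(\mathbb Z/p^n\mathbb Z)$ and
\[a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.\]
It is classical that $a$ and $b$ freely generate a subgroup $F_2$ of finite index in $\SL_2(\mathbb Z)$. As $p$ is odd, the powers of $a$ and $b$ give all the elementary matrices of $G_n$. So $F_2$ maps onto each $G_n$ and is dense in $X$.

It is a well known consequence of Selberg's theorem that the Cayley graphs of the $G_n$ with respect to $a$ and $b$ form a family of expanders; see~\cite[Chapter~4]{Lubotzky}. In other words, there is $0<c\leq 1$ such that
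\begin{equation}\label{eq:selberg}
\mu(Z\cap aZ\cap bZ)\leq\varphi_c(\mu(Z))
\end{equation}
for all clopen $Z\subseteq X$. By approximation, \eqref{eq:selberg} holds for all Borel sets. In particular, $\mu$ is strongly ergodic for every countable subgroup of $X$ containing $F_2$.

\begin{Prop}\label{p:group}
There is a countable free group $F_\infty$, with $F_2\leq F_\infty\leq X$, that has a uniformly expanding basis.
\end{Prop}
\begin{proof}
Choose $\sigma,\lambda\in\mathbb Z_p$ algebraically independent over $\mathbb Q$ and put
\[N=\begin{pmatrix}\sigma\\1\end{pmatrix}\begin{pmatrix}1&-\sigma\end{pmatrix},\qquad g=1+\lambda N.\]
Then $N^2=0$, and so $g\in X$ and $g^k=1+k\lambda N$ for $k\in\mathbb Z$. If $w=(w_{ij})\in F_2$, then
\[NwN=\big(w_{12}+(w_{11}-w_{22})\sigma-w_{21}\sigma^2\big)N.\]
This vanishes only if $w$ is a scalar matrix, and hence only if $w=1$, as $F_2$ is torsion-free. Consider a product $g^{k_1}w_1\cdots g^{k_q}w_q$ with $q\geq 1$, all $k_i\neq 0$, all $w_i\in F_2$, and $w_i\neq 1$ for $i<q$. As a polynomial in $\lambda$ with coefficients in $M_2(\mathbb Z[\sigma])$, it has leading term $k_1\cdots k_qNw_1\cdots Nw_q\lambda^q\neq 0$. So it is not the identity. We conclude that $a,b,g$ freely generate a free group.

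It follows that the conjugates $a_j=g^jag^{-j}$ and $b_j=g^jbg^{-j}$, for $j\in\mathbb Z$, are free generators of a subgroup. For $j\geq 0$, put $u_j=a_{-j-1}$ and
\[\Lambda_j=\{u_j,\ u_ja_j,\ u_jb_j\}.\]
Then the disjoint union of the $\Lambda_j$ is a basis of the free group $F_\infty$ generated by the $u_j,a_j,b_j$ with $j\geq 0$, and this group contains $F_2$. If $Z$ is a Borel set and $Z'=g^{-j}Z$, then
\[\mu\Big(\bigcap_{s\in\Lambda_j}sZ\Big)=\mu(Z\cap a_jZ\cap b_jZ)=\mu(Z'\cap aZ'\cap bZ')\leq\varphi_c(\mu(Z)).\]
Thus each $\Lambda_j$ is $c$-expanding.
\end{proof}

\begin{Thm}\label{t:main}
Let $k$ be any field, let $F$ be either $F_2$ or $F_\infty$, and let $R$ be the Steinberg algebra over $k$ of the minimal principal ample groupoid $F\ltimes\SL_2(\mathbb Z_p)$. Then the following hold.
\begin{enumerate}
\item $R$ is simple.
\item $V(R)$ is isomorphic to the additive monoid $\mathbb N[1/p]$. Together with the class of $R$, it agrees with the monoid of the ring $\varinjlim M_{|G_n|}(k)$.
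\item $R$ is not an exchange ring.
\item If $F=F_\infty$, then $R$ has infinite stable rank.
\end{enumerate}
\end{Thm}
\begin{proof}
The algebra of a minimal, effective and Hausdorff ample groupoid over a field is simple~\cite{SteinbergSimple}, which gives the first item.

Let $H_n$ be the kernel of $F\to G_n$. Every locally constant function on $X$ factors through some $G_n$, and so $R$ is the increasing union of the subrings
\[R_n=k^{G_n}\rtimes F\cong M_{|G_n|}(kH_n).\]
The group $H_n$ is free. Hence finitely generated projective $kH_n$-modules are free~\cite{Bass}, and their rank is well defined thanks to the augmentation. Thus $V(R_n)\cong\mathbb N$, with the class of $R_n$ corresponding to $|G_n|=(p^2-1)p^{3n-2}$. The inclusions $R_n\subseteq R_{n+1}$ are unital, and so they induce multiplication by $p^3$. The second item follows because $V$ commutes with direct limits.

The third item is Theorem~\ref{t:exchange}, and the fourth follows from Theorem~\ref{t:stable} and Proposition~\ref{p:group}.
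\end{proof}

Our estimates can also be read without any mention of groupoids. They show that a very simple module over a free group needs, up to a constant factor, as many generators as possible over the congruence subgroups.

\begin{Cor}
Let $k$ be a field and let $H_n$ be the kernel of $F_2\to G_n$. Then the module $L=kF_2/kF_2(1+a+b)$ cannot be generated over $kH_n$ by fewer than $\frac c3[F_2:H_n]$ elements.
\end{Cor}
\begin{proof}
Take $F=F_2$ and the constant sheaf $k$. By \eqref{eq:selberg}, condition \eqref{eq:strong} holds with $\Sigma_0=\{a,b\}$ and $h=c/3$. We have $R/R(1+a+b)\cong A\otimes_kL$, with $F_2$ acting diagonally. Suppose that $l_1,\ldots,l_q$ generate $L$ over $kH_n$, and let $K$ be the kernel of $X\to G_n$. Then the elements $\chi_K\otimes l_i$ generate $A\otimes_kL$ over $R$, and their $A$-span has dimension at most $q\mu(K)=q/[F_2:H_n]$. Now apply Corollary~\ref{c:generators} with $f=1+z$.
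\end{proof}

\begin{Rmk}
A quotient of an exchange ring is an exchange ring, and the stable rank does not increase on passing to a quotient. Hence the last two items of Theorem~\ref{t:main} remain true when $k$ is any non-zero commutative ring. The proof of Theorem~\ref{t:stable} needs a number of free generators that grows with $n$, and we do not know whether the algebra of $F_2\ltimes\SL_2(\mathbb Z_p)$ has infinite stable rank. Nor do we know whether Theorem~\ref{t:exchange} extends to arbitrary non-amenable groups, since Proposition~\ref{p:core} depends on the Cayley graph being a tree.
\end{Rmk}

\end{document}
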